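# Multiterminal Source Coding to within a Factor of $e/(e-1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-encoder source coding for arbitrarily correlated finite-alphabet sources. Under squared error, in any dimension, the Berger–Tung inner and outer bounds differ by a factor of at most $e/(e-1)\approx1.582$ in every rate and every distortion, and no smaller constant is valid. Under Hamming distortion the factor is below $2.55$ on every alphabet. We also treat any number of encoders, under squared error or logarithmic loss. At the rate of a joint encoder, separate encoding raises a normalized distortion $\delta$ to at most $\delta\ln(e/\delta)$, and this curve is optimal.

## 1 Introduction

The rate distortion region of two-encoder source coding has been sought since the 1970s. Two encoders observe correlated memoryless sources and send messages to one decoder, which must reproduce source $i$ within distortion $D_i$. Berger [1] and Tung [2] gave an inner bound, based on quantizing and binning, and an outer bound. The principal solved cases are these:

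- One source is reproduced losslessly or is available at the decoder. This covers the theorems of Slepian–Wolf [3], Ahlswede–Körner–Wyner [4, 5], Wyner–Ziv [6] and Berger–Yeung [7].
- The sources are scalar Gaussian and distortion is squared error (Wagner, Tavildar and Viswanath [8]).
- The sources are arbitrary and distortion is logarithmic loss (Courtade and Weissman [9]).
- The source has full support and both distortions lie below a threshold that depends on the problem (Chen, Sun and Xu [10]).

In general neither Berger–Tung bound is tight [11, 12], so it is natural to ask how far apart they can be.

The known estimates deteriorate with the size of the problem. Zamir [13] bounded the Wyner–Ziv rate loss under squared error by half a bit per dimension, and additive bounds of this kind also hold for two encoders [14]. They say little when the rate per dimension is small. Courtade and Weissman [9] used logarithmic loss to approximate the binary Hamming problem within $0.161$ in distortion. On larger alphabets that method picks up the logarithm of the alphabet size. Courtade [15] gave a multiplicative estimate whose constant depends on the correlation of the sources. For three or more encoders, even the logarithmic loss problem was left open in [9].

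The solution in [9] uses the fact that the distortion is a conditional entropy. We use a weaker property, which squared error shares: the distortion is the rate at which weak observations of the source accumulate information. Each encoder takes a number of such observations. Given the output of an optimal code, they carry little information. Hence the total information cannot keep growing quickly, and the distortion must be small at a typical stage. We choose the stage at random, from a geometric distribution.

Several ingredients are borrowed. For squared error, the property just described is the I-MMSE relation [16], which Østergaard and Zamir [17] applied to incremental source coding. Comparing a noisy test channel with an optimal description is the method of [13]. The geometric weights, and the constant $e/(e-1)$, are familiar from the ski rental problem [18] and from submodular maximization [19].

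### 1.1 Our Contributions

Write $\mathcal{RD}^{\star}$ for the achievable region, and $\mathcal{RD}^{\rm in}$ and $\mathcal{RD}^{\rm out}$ for the Berger–Tung bounds. Our main result is that, under squared error,

$$
\frac{e}{e-1}\,\mathcal{RD}^{\rm out}\subseteq\mathcal{RD}^{\rm in}\subseteq\mathcal{RD}^{\star}\subseteq\mathcal{RD}^{\rm out}
$$

for every pair of finite sources. The constant depends on neither the distribution, the alphabets nor the dimension. The statement covers the entire region, including the case in which one encoder is only a helper. We find the optimal tradeoff between the factor lost in rate and the factor lost in distortion. Constant factors follow for Hamming distortion and all $\ell_1$ metrics. For any number of encoders, we determine the worst-case cost in distortion of encoding separately at a given sum rate. This gives an approximate solution of the $m$-encoder sum-rate problem under logarithmic loss.

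These results do not identify $\mathcal{RD}^{\star}$ exactly. The constants are optimal for the gap between the two bounds and for the gap between separate and joint encoding. The inner bound may be closer to $\mathcal{RD}^{\star}$ than they guarantee.

### 1.2 Organization

Section 2 defines the problem and the class of distortion measures. Section 3 treats the sum rate for $m$ encoders. Section 4 treats the full two-encoder region and the optimality of the constants. Section 5 turns to metric distortions, and Section 6 concludes. The two extremal examples are analyzed in the appendices.

## 2 Problem Definition

Logarithms are natural. The source $Y=(Y_1,\dots,Y_m)$ has an arbitrary distribution on finite alphabets, and $Y^n$ consists of $n$ independent copies. Source $i$ has a nonnegative distortion measure $d_i$ with Bayes risk

$$
\phi_i(\pi)=\inf_{\hat y}\sum_y\pi(y)\,d_i(y,\hat y),
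$$

which we assume finite and continuous in $\pi$. Put $\phi_i(Y_i|W)=\mathbb E\,\phi_i(P_{Y_i|W})$ and $V_i=\phi_i(P_{Y_i})$. Since $\phi_i$ is concave, further conditioning can only reduce $\phi_i(Y_i|W)$.

In a code of blocklength $n$, encoder $i$ maps $Y_i^n$ to a message $F_i$ taking at most $e^{nR_i}$ values. From all the messages, the decoder reproduces $Y_i^n$ with expected per-letter distortion at most $D_i$. The region $\mathcal{RD}^{\star}$ is the closure of the set of vectors $(R_1,\dots,R_m,D_1,\dots,D_m)$ obtained in this way.

### 2.1 The Berger–Tung Bounds

**Definition 1.** $\mathcal{RD}^{\rm in}$ is the closure of the set of vectors satisfying

$$
\sum_{i\in A}R_i\ge I(Y_A;U_A|U_{A^c},Q)\quad\text{for all }A\subseteq\{1,\dots,m\},\qquad D_i\ge\phi_i(Y_i|U,Q),
$$

for some finite-valued variables with law $p(q)p(y)\prod_ip(u_i|y_i,q)$. The set $\mathcal{RD}^{\rm in}_\Sigma$ consists of the corresponding vectors $(\sum_iR_i,D_1,\dots,D_m)$.

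It is known that $\mathcal{RD}^{\rm in}\subseteq\mathcal{RD}^{\star}$ [1, 2, 11]. Both sets in the definition are closed and convex, and remain valid when any coordinate is increased. With $Q$ constant, the rate constraints are met by

$$
r_i=I(Y_i;U_i|U_1,\dots,U_{i-1}),\qquad\text{for which}\qquad\sum_ir_i=I(Y;U),\tag{1}
$$

and the encoders may be taken in any order.

We may also let the $U_i$ take values in Euclidean space. Along nested finite quantizers of the $U_i$, the posteriors of $Y$ converge almost surely. Every quantity in Definition 1 is built from expectations of bounded continuous functions of these posteriors, so it converges too.

**Definition 2.** For $m=2$, $\mathcal{RD}^{\rm out}$ is the closure of the set of vectors satisfying

$$
R_1\ge I(Y;T_1|T_2),\quad R_2\ge I(Y;T_2|T_1),\quad R_1+R_2\ge I(Y;T_1,T_2),\quad D_i\ge\phi_i(Y_i|T_1,T_2),
$$

for some finite-valued $T_1,T_2$ with $T_1\leftrightarrow Y_1\leftrightarrow Y_2$ and $Y_1\leftrightarrow Y_2\leftrightarrow T_2$.

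For general $m$, $\mathcal{RD}^{\rm joint}$ is the closure of the set of $(R,D_1,\dots,D_m)$ with $R\ge I(Y;T)$ and $D_i\ge\phi_i(Y_i|T)$ for some finite-valued $T$.

Given a code, let $J$ be a uniform time index, identify $Y$ with the $J$th copy of the source, and set $T_i=(J,F_i,Y^{J-1})$. The chain rule gives $\mathcal{RD}^{\star}\subseteq\mathcal{RD}^{\rm out}$ [1, 2]. Taking $T=(T_1,\dots,T_m)$ shows that the sum rate and distortions of any code lie in $\mathcal{RD}^{\rm joint}$, which is the region of a single encoder that sees all the sources.

### 2.2 Probes

**Definition 3.** Let $\phi$ be a Bayes risk and $s>0$. A channel with input $X$ and output $S$ is an *$s$-probe* for $\phi$ if, for every input distribution,

$$
s\,\phi(X|S)\le I(X;S)\le s\,\phi(P_X).\tag{2}
$$

We call $\phi$ *probeable* if it has an $s$-probe, with finite or Euclidean output, for every $s>0$.

By *squared error* we mean $d(x,\hat x)=\|f(x)-\hat x\|^2$, where $f$ is any map from the source alphabet into a Euclidean space. *Logarithmic loss* is $d(x,\hat x)=-\ln\hat x(x)$, where $\hat x$ is a probability distribution. Its Bayes risk is the entropy.

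**Lemma 1.** Squared error and logarithmic loss are probeable.

*Proof.* For logarithmic loss, reveal $X$ with probability $s/(1+s)$ and erase it otherwise. Then $I(X;S)=sH(X)/(1+s)=sH(X|S)$.

For squared error, let $S=\sqrt{2s}\,f(X)+G$ with $G$ standard Gaussian. By the I-MMSE relation [16],

$$
I(X;S)=\tfrac12\int_0^{2s}\operatorname{mmse}(\gamma)\,d\gamma,
$$

where $\operatorname{mmse}(\gamma)$ is the minimum mean squared error of $f(X)$ given $\sqrt\gamma f(X)+G$. The integrand is nonincreasing, and runs from $\phi(P_X)$ to $\phi(X|S)$. ∎

Two functions appear throughout:

$$
c(\tau)=\frac1{1-e^{-\tau}},\qquad\psi(D,V)=\inf_{\tau>0}\big(\tau D+e^{-\tau}V\big).
$$

Thus $\psi(D,V)=D\ln(eV/D)$ for $0<D\le V$, and $\psi(0,V)=0$. Also $c(1)=e/(e-1)$.

## 3 The Sum Rate for $m$ Encoders

We begin with the sum rate, where the argument appears in its simplest form.

**Theorem 1.** Let $\phi_1,\dots,\phi_m$ be probeable and let $(R,D_1,\dots,D_m)\in\mathcal{RD}^{\rm joint}$. Then $\mathcal{RD}^{\rm in}_\Sigma$ contains

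(a) $c(\tau)\cdot(R,\tau D_1,\dots,\tau D_m)$, for every $\tau>0$;

(b) $\big(R,\psi(D_1,V_1),\dots,\psi(D_m,V_m)\big)$.

Three lemmas precede the proof.

### 3.1 Accumulating Probes

Let $W$ and $T$ be jointly distributed with $Y$. For each $i$, pass $Y_i$ repeatedly through an $s_i$-probe, each time with noise independent of everything else. For a vector $k$ of nonnegative integers, let $S(k)$ collect the first $k_i$ outputs for each source $i$. Put

$$
\Gamma(k)=I(Y;S(k)|W).
$$

**Lemma 2.** If $k\le k'$ coordinatewise, then

$$
\Gamma(k')-\Gamma(k)\ge\sum_i(k_i'-k_i)\,s_i\,\phi_i(Y_i|W,S(k')).\tag{3}
$$

Moreover,

$$
\Gamma(k)\le I(Y;T|W)+\sum_ik_is_i\,\phi_i(Y_i|W,T).\tag{4}
$$

*Proof.* Let $S$ be a new output for source $i$, and let $C$ be whatever has been revealed before it. Then $I(Y;S|C)=I(Y_i;S|C)$. Applying (2) to the posterior of $Y_i$ given $C$ gives

$$
s_i\,\phi_i(Y_i|C,S)\le I(Y;S|C)\le s_i\,\phi_i(Y_i|C).
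$$

For (3), start from $(W,S(k))$, reveal the remaining outputs one at a time, and use the left inequality. Each pair $(C,S)$ is a function of $(W,S(k'))$.

For (4), write $\Gamma(k)\le I(Y;T|W)+I(Y;S(k)|W,T)$. Start from $(W,T)$, reveal the outputs one at a time, and use the right inequality. ∎

We let the numbers of probes grow along a path. Fix $h>0$ and positive integers $N_1,\dots,N_m$. Put $N=\max_iN_i$ and

$$
k_i(t)=\max\{0,\;t-N+N_i\},\qquad t=0,\dots,N.
$$

Call source $i$ *active* at time $t$ if $k_i(t)\ge1$. An active source receives exactly one new probe at time $t$, and $k_i(N)=N_i$.

**Lemma 3.** Suppose that $G_t\ge0$ and $0\le\Delta_{i,t}\le v_i$ for all $t$ and $i$, and that

$$
G_t-G_{t-1}\ge h\sum_{i\text{ active at }t}\Delta_{i,t}\qquad(1\le t\le N).\tag{5}
$$

Let $L=\min_t\big(G_t+\sum_i\Delta_{i,t}\big)$ and $q=1/(1+h)$. Then

$$
L\le G_N+\sum_iq^{N_i}v_i.
$$

If all the $N_i$ equal $N$, then also $L\le G_N/(1-q^N)$.

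*Proof.* Put $p_0=q^N$, and $p_t=hq^{N-t+1}$ for $t\ge1$. Then $p_0+\dots+p_t=q^{N-t}$, so $p$ is a probability distribution. Let $A_t$ be the sum in (5). For $t\ge1$,

$$
p_t(G_t+A_t)\le q^{N-t+1}\big(hG_t+G_t-G_{t-1}\big)=q^{N-t}G_t-q^{N-t+1}G_{t-1}.
$$

The right side telescopes, so

$$
p_0G_0+\sum_{t=1}^Np_t(G_t+A_t)\le G_N.
$$

Source $i$ is inactive exactly when $t\le N-N_i$, an event of probability $q^{N_i}$. Adding the inactive terms gives the first claim.

If all the $N_i$ equal $N$, every source is active for $t\ge1$, and these times have total probability $1-q^N$. Dropping $p_0G_0$ gives the second claim. ∎

The last lemma plays the part of the tuning argument in [9].

**Lemma 4.** Let $\mathcal C$ be a nonempty closed convex subset of the nonnegative orthant that is preserved by increasing any coordinate. If $\inf_{z\in\mathcal C}w\cdot z\le w\cdot x$ for every strictly positive vector $w$, then $x\in\mathcal C$.

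*Proof.* If $x\notin\mathcal C$, some $w$ satisfies $w\cdot x<\inf_{z\in\mathcal C}w\cdot z$. This $w$ is nonnegative, since otherwise the infimum is $-\infty$. Adding a small positive number to each entry of $w$ does not lower the infimum and preserves the strict inequality. ∎

### 3.2 Matching the Joint Encoder

*Proof of Theorem 1.* By continuity, we may assume that $R\ge I(Y;T)$ and $D_i\ge\phi_i(Y_i|T)$ for some $T$. Fix weights $\lambda_i>0$, and let $L^*$ be the infimum of $R'+\sum_i\lambda_iD_i'$ over $\mathcal{RD}^{\rm in}_\Sigma$.

Take $W$ constant and $s_i=h\lambda_i$, and define

$$
G_t=\Gamma(k(t)),\qquad\Delta_{i,t}=\lambda_i\,\phi_i(Y_i|S(k(t))).
$$

Let $U_i$ be the outputs of the first $k_i(t)$ probes of $Y_i$. By (1), $L^*\le G_t+\sum_i\Delta_{i,t}$ for every $t$. Inequality (3) gives (5), and we may take $v_i=\lambda_iV_i$. Inequality (4) gives

$$
G_N\le R+\sum_ihN_i\lambda_iD_i.
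$$

Now fix $\tau_i>0$, set $N_i=\lceil\tau_i/h\rceil$, and let $h\to0$. Then $hN_i\to\tau_i$ and $q^{N_i}\to e^{-\tau_i}$. Lemma 3 yields

$$
L^*\le R+\sum_i\lambda_i\big(\tau_iD_i+e^{-\tau_i}V_i\big).\tag{6}
$$

When all the $\tau_i$ equal $\tau$, it also yields

$$
L^*\le c(\tau)\Big(R+\tau\sum_i\lambda_iD_i\Big).\tag{7}
$$

Minimize (6) over the $\tau_i$. The weights were arbitrary, so Lemma 4 turns (6) into (b) and (7) into (a). ∎

### 3.3 An Example: Logarithmic Loss with Many Encoders

Under logarithmic loss, $V_i=H(Y_i)$. Let $R^{\star}(D)$ be the minimum sum rate at distortion vector $D$, and let $R^{\rm joint}(D)$ be the minimum rate of a joint encoder. For every $m$ and every source, Theorem 1 gives

$$
R^{\rm joint}(D')\le R^{\star}(D')\le R^{\rm joint}(D),\qquad D_i'=\psi\big(D_i,H(Y_i)\big).
$$

At $D=0$ this is the Slepian–Wolf sum rate. Repeated erasure probes amount to a single erasure channel. The scheme therefore keeps a sample of each encoder's symbols and applies Slepian–Wolf coding to the samples. Theorem 3(c) below shows that no scheme improves on $\psi$ uniformly in $m$.

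## 4 Multiterminal Source Coding

We now take $m=2$ and consider the entire region. When one encoder's rate is cheaper, that encoder may need to help describe the other source, and probes alone do not suffice. We therefore retain the cheaper encoder's auxiliary variable from the outer bound and add probes to it.

### 4.1 An Approximately Matching Inner Bound

**Theorem 2.** Let $\phi_1,\phi_2$ be probeable and let $(R_1,R_2,D_1,D_2)\in\mathcal{RD}^{\rm out}$. Then $\mathcal{RD}^{\rm in}$ contains

(a) $c(\tau)\cdot(R_1,R_2,\tau D_1,\tau D_2)$, for every $\tau>0$;

(b) $\big(R_1,R_2,\psi(D_1,V_1),\psi(D_2,V_2)\big)$.

In particular, $\frac e{e-1}\mathcal{RD}^{\rm out}\subseteq\mathcal{RD}^{\rm in}$.

*Proof.* By continuity, we may assume that the inequalities of Definition 2 hold for some $T_1,T_2$. Fix positive weights $\mu_i,\lambda_i$, and let $L^*$ be the infimum of $\sum_i(\mu_iR_i'+\lambda_iD_i')$ over $\mathcal{RD}^{\rm in}$. By symmetry, assume $\mu_1\ge\mu_2$.

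In Lemma 2 take $W=T_2$, $T=T_1$ and $s_i=h\lambda_i/\mu_i$. Define

$$
G_t=\mu_2\big[I(Y;W)+\Gamma(k(t))\big]+(\mu_1-\mu_2)\,\Gamma(k_1(t),0),\qquad\Delta_{i,t}=\lambda_i\,\phi_i(Y_i|W,S(k(t))).
$$

*Each stage gives a point of the inner bound.* Let $S_i$ be the outputs of the first $k_i(t)$ probes of $Y_i$. Put $U_1=S_1$ and $U_2=(W,S_2)$. Since $Y_1\leftrightarrow Y_2\leftrightarrow W$, these variables have the product form required by Definition 1. By (1), the rates $r_2=I(Y_2;U_2)$ and $r_1=I(Y_1;U_1|U_2)$ are admissible, and

$$
r_1+r_2=I(Y;W)+\Gamma(k(t)).
$$

Because $S_1$ is independent of $S_2$ given $(Y,W)$,

$$
r_1=I(Y;S_1|W,S_2)=I(Y;S_1|W)-I(S_2;S_1|W)\le\Gamma(k_1(t),0).
$$

Hence $\mu_1r_1+\mu_2r_2=\mu_2(r_1+r_2)+(\mu_1-\mu_2)r_1\le G_t$. It follows that $L^*\le G_t+\Delta_{1,t}+\Delta_{2,t}$.

*The increments satisfy (5).* Apply (3) to both occurrences of $\Gamma$ in $G_t$, and use $\phi_1(Y_1|W,S_1)\ge\phi_1(Y_1|W,S_1,S_2)$. If source 1 is active, it contributes at least

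$$
\big[\mu_2+(\mu_1-\mu_2)\big]\,s_1\,\phi_1(Y_1|W,S_1,S_2)=h\Delta_{1,t}.
$$

If source 2 is active, it contributes at least $\mu_2s_2\,\phi_2(Y_2|W,S_1,S_2)=h\Delta_{2,t}$.

*The last stage is cheap.* By (4) and Definition 2,

$$
\begin{aligned}
G_N&\le\mu_2\big[I(Y;T_1,T_2)+N_1s_1D_1+N_2s_2D_2\big]+(\mu_1-\mu_2)\big[I(Y;T_1|T_2)+N_1s_1D_1\big]\\
&\le\mu_1R_1+\mu_2R_2+hN_1\lambda_1D_1+hN_2\lambda_2D_2.
\end{aligned}
$$

Apply Lemma 3 with $v_i=\lambda_iV_i$ and $N_i=\lceil\tau_i/h\rceil$, and let $h\to0$. This gives (6) and (7) with $\mu_1R_1+\mu_2R_2$ in place of $R$. Lemma 4 completes the proof. ∎

**Remark.** The derivation of $\mathcal{RD}^{\rm out}$ needs only that the marginal law of each message depend on its own encoder's observation alone. Shared entanglement, or any other non-signalling resource between the encoders, therefore gains at most the factor $e/(e-1)$.

### 4.2 Optimality of the Constants

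We use two facts about the case in which the second rate is large. The first is the Wyner–Ziv converse [6]. The second uses common randomness hidden from the decoder, in the spirit of [11].

**Lemma 5.**

(a) For every two-encoder code there is a finite-valued $U$ with $U\leftrightarrow Y_1\leftrightarrow Y_2$ such that

$$
I(Y_1;U|Y_2)\le\tfrac1nI(Y_1^n;F_1|Y_2^n)\le R_1,\qquad\phi_1(Y_1|U,Y_2)\le D_1.
$$

(b) For every finite-valued $Z$ jointly distributed with $Y$,

$$
\big(I(Y_1;Z|Y_2),\;H(Y),\;\phi_1(Y_1|Z,Y_2),\;\phi_2(Y_2|Y_2)\big)\in\mathcal{RD}^{\rm out}.
$$

*Proof.* For (a), let $U$ consist of a uniform time index $J$, the message $F_1$, and all symbols of $Y_2^n$ except the $J$th. The symbols of $Y_1^n$ are independent given $Y_2^n$, which gives the rate bound. Both messages are functions of $(U,Y_2)$, which gives the distortion bound.

For (b), identify the alphabet of $Z$ with a cyclic group, and let $A$ be uniform on it and independent of $(Y,Z)$. Take $T_1=Z+A$ and $T_2=(Y_2,A)$. Both Markov conditions hold, and $I(Y;T_1|T_2)=I(Y_1;Z|Y_2)$. The other two informations in Definition 2 are at most $H(Y)$. ∎

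The extremal source gives the decoder a list of candidates whose length the first encoder cannot see. Fix $K\ge3$, let $\xi$ be exponential with mean one, and put

$$
M=\big\lceil\exp(K\min\{\xi,\ln K\})\big\rceil.
$$

Choose $\nu=2^b\ge\lceil K^K\rceil$, and let $X$ be uniform on $\mathbb F_2^b$ and independent of $\xi$. Let $\mathcal L$ be a uniformly random $M$-element subset of $\mathbb F_2^b$ containing $X$. Given $(\mathcal L,\xi)$, the symbol $X$ is uniform on $\mathcal L$.

**Lemma 6.** If $U$ is finite-valued, $U\leftrightarrow X\leftrightarrow\mathcal L$, and $\hat X$ is a function of $(U,\mathcal L)$, then

$$
\Pr(\hat X\ne X)\ge1-\frac{I(X;U|\mathcal L)}K-\frac{5+\ln K}K.
$$

The proof is in Appendix A.

**Theorem 3.** Fix $\tau>0$ and $\epsilon>0$, and put $\delta=e^{-\tau}$.

(a) Under squared error, and also under Hamming distortion, there are a source and a point $(R_1,R_2,D_1,D_2)\in\mathcal{RD}^{\rm out}$ with $D_1>0$ and the following property. Every achievable vector whose first rate is at most $c(\tau)R_1$ has first distortion at least $(c(\tau)\tau-\epsilon)D_1$.

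(b) Under squared error, there are a two-encoder source with $V_1\le1$ and a point $(R,\delta,0)\in\mathcal{RD}^{\rm joint}$ with the following property. Every achievable vector with sum rate at most $R$ and $D_2=0$ has $D_1\ge\delta\ln(e/\delta)-\epsilon$.

(c) Under logarithmic loss, there are a source in which $Y_1,\dots,Y_{m-1}$ are fair bits and a point $(R,\delta\ln2,\dots,\delta\ln2,0)\in\mathcal{RD}^{\rm joint}$ with the following property. Every achievable vector with sum rate at most $R$ and $D_m=0$ has $\max_{i<m}D_i\ge\psi(\delta\ln2,\ln2)-\epsilon$.

Taking $\tau=1$ in (a) shows that $e/(e-1)$ cannot be lowered. Parts (b) and (c) show that $\psi$ cannot be lowered, whatever coding scheme is used.

*Proof.* Let $K\to\infty$, so that $\tau<\ln K$. Let $Z=X$ when $\xi\le\tau$, and let $Z$ be an erasure otherwise. The event $\{\xi\le\tau\}$ is independent of $X$ given $\mathcal L$. Therefore

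$$
\rho:=I(X;Z|\mathcal L)=\mathbb E[\ln M;\,\xi\le\tau]\le K\big(1-(1+\tau)\delta\big)+\ln2.\tag{8}
$$

For squared error, map distinct symbols to orthonormal vectors. The Bayes risk is then $1-\sum_x\pi(x)^2$, which is at least the Hamming risk $1-\max_x\pi(x)$. For either measure $\phi_1(X|Z,\mathcal L)\le\delta$.

*(a)* Take $(Y_1,Y_2)=(X,\mathcal L)$. By Lemma 5(b), the point $(\rho,H(Y),\delta,0)$ lies in $\mathcal{RD}^{\rm out}$. By Lemmas 5(a) and 6 and by (8), an achievable vector with first rate at most $c(\tau)\rho$ has first distortion at least

$$
1-c(\tau)\big(1-(1+\tau)\delta\big)-o(1)=c(\tau)\,\tau\,\delta-o(1).
$$

*(b)* Use the same source. The choice $T=(\mathcal L,Z)$ puts $(R,\delta,0)$ in $\mathcal{RD}^{\rm joint}$ with $R=H(\mathcal L)+\rho$. Any code satisfies

$$
n(R_1+R_2)\ge I(X^n,\mathcal L^n;F_1,F_2)=nH(\mathcal L)-H(\mathcal L^n|F_1,F_2)+I(X^n;F_1|\mathcal L^n).\tag{9}
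$$

For fixed $K$, Fano's inequality shows that $\frac1nH(\mathcal L^n|F_1,F_2)\to0$ as $D_2\to0$. Along codes approaching a vector as in the statement, $\frac1nI(X^n;F_1|\mathcal L^n)$ thus has limit superior at most $\rho$. Lemmas 5(a) and 6 give

$$
D_1\ge(1+\tau)\delta-o(1)=\delta\ln(e/\delta)-o(1).
$$

*(c)* Take $m=\nu$. The last encoder observes $\mathcal L$. The others observe the bits $B_a=\langle a,X\rangle$, one for each nonzero $a\in\mathbb F_2^b$. Again $T=(\mathcal L,Z)$ gives the stated point, with $R=H(\mathcal L)+\rho$.

The messages of the first $m-1$ encoders together form a function $F_1$ of $X^n$, so (9) still applies, with the sum rate on the left. For a distribution $\pi$ of $X$, put $\hat\pi(a)=\mathbb E_\pi(-1)^{B_a}$. The binary entropy inequality $h_2(p)\ge4p(1-p)\ln2$ and Parseval's identity give

$$
\frac1{\nu-1}\sum_{a\ne0}H_\pi(B_a)\ge\frac{\ln2}{\nu-1}\sum_{a\ne0}\big(1-\hat\pi(a)^2\big)=\frac{\nu\ln2}{\nu-1}\Big(1-\sum_x\pi(x)^2\Big).
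$$

Hence the average distortion of the bits is at least $\ln2$ times the Hamming risk of $X$. As in (b), that risk is at least $\delta\ln(e/\delta)-o(1)$. ∎

### 4.3 An Application: The Wyner–Ziv Loss

Let $R_{\rm WZ}$ be the Wyner–Ziv function, and let $R_{\rm cond}$ be the rate distortion function when the encoder also knows the side information. Take $d_2\equiv0$ and combine Lemma 5 with Theorem 2. For any probeable risk,

$$
R_{\rm WZ}\big(c(\tau)\tau D\big)\le c(\tau)\,R_{\rm cond}(D),\qquad R_{\rm WZ}\big(\psi(D,V_1)\big)\le R_{\rm cond}(D).
$$

The source $(X,\mathcal L)$ shows that both inequalities are sharp under squared error. Unlike the half-bit bound of [13], neither involves the dimension.

## 5 Relationship to Other Distortion Measures

In this section each $d_i$ is a metric on the source alphabet, which is also the reproduction alphabet. Let $\alpha_i\ge1$ be such that some map $f_i$ into Euclidean space satisfies

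$$
\|f_i(y)-f_i(y')\|^2\le d_i(y,y')\le\alpha_i\|f_i(y)-f_i(y')\|^2\quad\text{for all }y,y'.
$$

A finite $\ell_1$ metric is a nonnegative combination of cut semimetrics, so it has $\alpha_i=1$. This includes Hamming distortion and absolute error. Every metric on $\nu$ points embeds into $\ell_1$ with distortion $O(\ln\nu)$ [21, 22], so it has $\alpha_i=O(\ln\nu)$.

**Theorem 4.** Theorems 1 and 2 hold for metric distortion measures, with the $i$th distortion in each conclusion multiplied by $2\alpha_i$.

*Proof.* Let $\phi_i^0$ be the squared-error risk of $f_i$, and let $Y',Y''$ be independent with law $\pi$. Then $\phi_i^0(\pi)=\frac12\mathbb E\|f_i(Y')-f_i(Y'')\|^2$. As in the nearest neighbor bound of Cover and Hart [23],

$$
\tfrac12\mathbb E\,d_i(Y',Y'')\le\phi_i(\pi)\le\mathbb E\,d_i(Y',Y'').
$$

The left inequality is the triangle inequality, and the right one uses $Y''$ as the reproduction. Thus $\phi_i^0\le\phi_i\le2\alpha_i\phi_i^0$.

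A point of $\mathcal{RD}^{\rm out}$ or $\mathcal{RD}^{\rm joint}$ for the $\phi_i$ is therefore one for the $\phi_i^0$. Apply Theorem 1 or 2 to the $\phi_i^0$, and convert back using $\phi_i\le2\alpha_i\phi_i^0$. The function $\psi$ is nondecreasing in $V$, so its second argument may be replaced by any upper bound on $\phi_i^0(P_{Y_i})$, such as $V_i$. ∎

**Corollary 1.** For two encoders under Hamming distortion or any $\ell_1$ metrics,

$$
2.55\cdot\mathcal{RD}^{\rm out}\subseteq\mathcal{RD}^{\rm in}.
$$

Under Hamming distortion, if $(R_1,R_2,D_1,D_2)$ is achievable and $0<D_i\le\frac12$, then Berger–Tung coding at the same rates achieves the distortions $2D_i\ln\frac e{2D_i}$.

*Proof.* For the first claim take $\tau=\frac12$, for which $c(\tau)<2.55$. For the second, note that $\phi_i^0\le\frac12$ for the Hamming metric. ∎

For binary alphabets, the method of [9] gives better numbers at equal rates. Corollary 1 holds uniformly over all alphabets.

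For general metrics the logarithm cannot be removed.

**Theorem 5.** For every $C\ge1$ there is an $a>0$ such that the following holds for arbitrarily large $\nu$. There are a metric $d_1$ on $\nu$ points, a source, and a point $(R_1,R_2,1,0)\in\mathcal{RD}^{\rm out}$ such that every achievable vector with first rate at most $CR_1$ has first distortion at least $a\ln\nu$.

The proof, in Appendix B, uses expander graphs in the manner of [22].

## 6 Concluding Remarks

Theorem 2 has no analogue for the full region of three encoders, because of the example of Körner and Marton [20]. Let $Y_1,Y_2$ be fair bits that differ with probability $p\in(0,\frac12)$, and let $Y_3=Y_1\oplus Y_2$. Linear codes recover $Y_3$ at rates $(h_2(p),h_2(p),0)$. In the Berger–Tung bound, $R_3=D_3=0$ forces $(U_1,U_2,Q)$ to determine $Y_3$. The posterior support of $(Y_1,Y_2)$ is a product set, so it must then be a single point, and $R_1+R_2\ge\ln2$. The ratio of the two sum rates is unbounded as $p\to0$. Beyond two encoders, a restriction such as the one to the sum rate in Theorem 1 is therefore necessary.

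Three questions remain.

- In the example behind Theorem 3(a), it is the outer bound that is loose. What is the worst ratio between $\mathcal{RD}^{\rm in}$ and $\mathcal{RD}^{\star}$ under squared error?
- Under Hamming distortion, the worst ratio between the two bounds lies between $e/(e-1)$ and $2.55$. What is its value?
- Theorem 5 also concerns the outer bound. Is $\mathcal{RD}^{\rm in}$ within a universal factor of $\mathcal{RD}^{\star}$ for every metric?

## Appendix A: Proof of Lemma 6

We may assume that $U$ is generated from $X$ independently of $(\xi,\mathcal L)$. Put $\Lambda(u,x)=p(u|x)/p(u)$, so that $\sum_x\Lambda(u,x)=\nu$ for every $u$. Write $\Lambda=\Lambda(U,X)$, $\ell=\ln\Lambda$ and $I=I(X;U|\mathcal L)$. Note that $\ell$ is independent of $\xi$.

*The rate.* Since $X$ is uniform on $\mathcal L$ given $\mathcal L$,

$$
I=\mathbb E\ln\frac{M\Lambda}{\Lambda+\sum_{x\in\mathcal L\setminus\{X\}}\Lambda(U,x)}.
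$$

Given $(U,X,M)$, the sum in the denominator has mean at most $(M-1)\nu/(\nu-1)\le M$. By Jensen's inequality,

$$
I\ge\mathbb E\ln\frac{M\Lambda}{\Lambda+M}\ge\mathbb E\min\{\ell,\ln M\}-\ln2.
$$

The negative part of $\ell$ has mean at most $\max_{z>0}(-z\ln z)=1/e$. Hence $\mathbb E\min\{\ell^+,\ln M\}\le I+2$.

For a fixed number $z\ge0$, the exponential law of $\xi$ gives

$$
\mathbb E\min\{z,\ln M\}\ge K\big(1-e^{-\min\{z/K,\,\ln K\}}\big)\ge K\big(1-e^{-z/K}\big)-1.
$$

Therefore

$$
\beta:=\mathbb E\big[1-e^{-\ell^+/K}\big]\le\frac{I+3}K.\tag{10}
$$

*The error probability.* We use the change of measure of Verdú and Han [24]. For $x\in\mathcal L$, the probability of the triple $(\mathcal L,x,u)$ is $p(\mathcal L)\,p(u)\,\Lambda(u,x)/M$. For each pair $(\mathcal L,u)$, at most one $x$ equals $\hat X$. Thus

$$
\Pr\big(\hat X=X,\ \Lambda\le M/K\big)\le\frac1K.
$$

On the other hand,

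$$
\Pr(\Lambda>M/K)\le\Pr\Big(\xi<\frac{\ell^++\ln K}K\Big)+\Pr(\xi\ge\ln K)\le\beta+\frac{\ln K}K+\frac1K.
$$

Adding these two bounds and using (10) gives $\Pr(\hat X=X)\le(I+5+\ln K)/K$. ∎

## Appendix B: Proof of Theorem 5

There are arbitrarily large connected $18$-regular graphs whose normalized adjacency matrix has every eigenvalue other than $1$ at most $\frac12$ in absolute value [25]. Take such a graph on $\nu\ge64$ vertices. Let $d_1$ be the graph metric, and let $d_2$ be Hamming distortion. Choose $\theta\in(0,\frac12]$ with $C\,h_2(\theta)<1/64$.

Let $A_0,A_1$ be independent uniform vertices, and let $B$ be an independent bit equal to $1$ with probability $\theta$. Let $Y_1$ be a uniform neighbor of $A_B$, and let $Y_2=(A_0,A_1)$. Lemma 5(b) with $Z=B$ gives $(h_2(\theta),H(Y),1,0)\in\mathcal{RD}^{\rm out}$. By Lemma 5(a), it suffices to bound $\phi_1(Y_1|U,Y_2)$ from below when $U$ is generated from $Y_1$ alone and $I(Y_1;U|Y_2)\le1/64$.

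*The description barely distinguishes $A_0$ from $A_1$.* Let $P_z$ be the law of $U$ given $A_B=z$. Define the unit vectors $v(y)=(\sqrt{p(u|y)})_u$ and $w(z)=(\sqrt{P_z(u)})_u$. Relative entropy dominates squared Hellinger distance, so

$$
\tfrac1{64}\ge I(Y_1;U|Y_2)\ge I(Y_1;U|Y_2,B)=I(Y_1;U|A_B)\ge\mathbb E\|v(Y_1)-w(A_B)\|^2.
$$

The pair $(A_B,Y_1)$ is a uniform directed edge. By the eigenvalue bound, the right side is at least $\frac12(\operatorname{Var}v+\operatorname{Var}w)$, with variances taken over a uniform vertex. Hence

$$
\mathbb E\|w(A_0)-w(A_1)\|^2=2\operatorname{Var}w\le\tfrac1{16}.
$$

The total variation distance $\mathrm{TV}$ between $P_{A_0}$ and $P_{A_1}$ is at most $\|w(A_0)-w(A_1)\|$, so $\mathbb E\,\mathrm{TV}\le\frac14$.

*The distortion is large.* Let $\hat Y$ be any function of $(U,Y_2)$. By the triangle inequality,

$$
\mathbb E\big[d_1(A_B,\hat Y)\,\big|\,A_0,A_1\big]\ge\theta\,d_1(A_0,A_1)\sum_u\min\{P_{A_0}(u),P_{A_1}(u)\}=\theta\,(1-\mathrm{TV})\,d_1(A_0,A_1).
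$$

A ball of radius $\frac12\log_{18}\nu$ contains at most $2\sqrt\nu$ vertices. So $d_1(A_0,A_1)$ exceeds this radius except with probability at most $\frac14$. Since $Y_1$ is adjacent to $A_B$,

$$
\mathbb E\,d_1(Y_1,\hat Y)\ge\frac\theta4\log_{18}\nu-1.
$$

For large $\nu$ this is at least $a\ln\nu$, with $a=\theta/(8\ln18)$. ∎
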